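# Doubly periodic gravity waves on Beltrami flows without surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lokharu, Seth and Wahlén constructed doubly periodic steady water waves on Beltrami flows with positive surface tension. They left open the case of zero surface tension, which is a small divisor problem. We solve that case for every depth, every Beltrami constant and almost every period lattice. Smooth, genuinely three-dimensional waves bifurcate from every laminar flow at which the two generating wave vectors satisfy the dispersion relation. They exist for a set of amplitudes of density one at the origin.

## 1. Introduction

Fix $d>0$, $g>0$ and $\alpha\in\mathbb R$. Given independent $k_1,k_2\in\mathbb R^2$, *periodic* means $2\pi$-periodic in $k_1\cdot x$ and in $k_2\cdot x$. In $\Omega=\{(x,z)\in\mathbb R^2\times\mathbb R:-d<z<\eta(x)\}$ consider

$$
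\begin{aligned}
&\operatorname{curl}u=\alpha u,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u\text{ tangent to }\partial\Omega,\\
&\tfrac12|u|^2+g\eta-\sigma\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}=\tfrac12|c|^2\ \text{ on }z=\eta .
\end{aligned}\tag{1.1}
$$

For $c\in\mathbb R^2$ put $c^\perp=(-c_2,c_1)$. The laminar flow $u^c=(c\cos\alpha z-c^\perp\sin\alpha z,\,0)$, $\eta=0$, solves (1.1). We normalise periodic solutions by requiring that the mean of $u$ over the bottom be $u^c(-d)$. This replaces the integral normalisation in [1].

The dispersion relation is $\rho(c,k)+\sigma|k|^2=0$, where $\rho(c,0)=g$ and

$$
\rho(c,k)=g-\kappa(|k|^2)\frac{(c\cdot k)^2}{|k|^2}+\alpha\frac{(c\cdot k)(c\cdot k^\perp)}{|k|^2},\qquad
\kappa(s)=\sqrt{s-\alpha^2}\,\coth\big(d\sqrt{s-\alpha^2}\big).
$$

### Previous results

For $\sigma>0$, Lokharu, Seth and Wahlén [1, Theorem 4.1] obtained waves
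$$\eta=t_1\cos(k_1\cdot x)+t_2\cos(k_2\cdot x)+O(|t|^2),\qquad c=c^*+O(|t|^2),$$
under non-resonance, kernel and transversality hypotheses. They raised the case $\sigma=0$ in [1, §1.3]. Groves, Nilsson, Pasquali and Wahlén [2] gave another proof for $\sigma>0$ and constructed *approximate* solutions for $\sigma=0$. Hilder, To and Wahlén [3] continued the waves of [1] globally, again for $\sigma>0$. Surface tension is also required by Seth, Varholm and Wahlén [4], who treat small non-Beltrami vorticity, and by Barbieri, Berti and Mazzucchelli [5], who treat resonant irrotational waves.

For $\sigma=0$ the known existence theorems are irrotational. Iooss and Plotnikov [6, 7] treat doubly periodic waves in infinite depth. Feola, Montalto and Terracina [8] construct quasi-periodic travelling waves for generic lattices and a large set of finite depths.

### The new result

**Theorem 1.** *Let $\sigma=0$, and let $\alpha\in\mathbb R$, $d>0$, $g>0$ be arbitrary. There is a null set $\mathcal N\subset\mathbb R^2\times\mathbb R^2$ with the following property. Let $(k_1,k_2)\notin\mathcal N$, let $m\in\mathbb N$, and let $c^*$ be any solution of*
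$$\rho(c^*,k_1)=\rho(c^*,k_2)=0.\tag{1.2}$$
*Then there are $C,a_0>0$ and a measurable set $\mathcal E\subset\{t\in\mathbb R^2:t_1t_2\ne0\}$ with*
$$\big|\{|t|<\varepsilon\}\setminus\mathcal E\big|\le C\varepsilon^{2+a_0}\qquad(0<\varepsilon<1)\tag{1.3}$$
*such that, for every $t\in\mathcal E$, problem (1.1) has a periodic $C^\infty$ solution $(u,\eta,c)$ with*
$$\|\eta-t_1\cos(k_1\cdot x)-t_2\cos(k_2\cdot x)\|_{C^m}+|c-c^*|\le C|t|^2.\tag{1.4}$$
*The profile $\eta$ is even, and its coefficient of $\cos(k_j\cdot x)$ is exactly $t_j$. Every surface streamline is dense in the surface modulo periods.*

To my knowledge, these are the first exact, genuinely three-dimensional, doubly periodic steady waves with vorticity and without surface tension. The vorticity $\alpha u$ need not be small, and no depth is excluded. No condition on the nonlinear bifurcation coefficients is needed, and the linear non-degeneracy conditions are proved for almost every lattice. The theorem does not assert existence for all small $t$, or for any particular prescribed lattice.

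**Condition (1.2) is solvable on a large open set.** Let $\vartheta$ be the angle from $k_1$ to $k_2$, and suppose that
$$a_1:=\kappa(|k_1|^2)+\alpha\cot\vartheta>0,\qquad a_2:=\kappa(|k_2|^2)-\alpha\cot\vartheta>0 .$$
For each $\vartheta$ this holds when $|k_1|$ and $|k_2|$ are large. With $x_j=c^*\cdot k_j/|k_j|$, (1.2) is equivalent to
$$a_1x_1^2+a_2x_2^2=2g,\qquad a_1x_1^2-a_2x_2^2-2\alpha x_1x_2/\sin\vartheta=0.$$
These describe an ellipse and two lines through its centre, so there are exactly four solutions.

### Method

Following an idea of Iooss and Plotnikov [7], we include among the unknowns a parametrisation of the surface that makes the main coefficients of the linearisation constant. In place of their descent method we construct one quasimode for each Fourier mode (§6), which requires only a principal symbol. We then use a Nash–Moser iteration with an approximate inverse, as in Zehnder [9], and with stepwise removal of parameters, as in Craig and Wayne [10]. The lattice varies during the iteration and is fixed afterwards by a measure argument.

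From now on $\sigma=0$.

## 2. Generic bifurcation points

Rotate about the vertical axis and divide $u$ by $|c|$. Then $c=(1,0)$, and $g$ is replaced by $\nu=g/|c|^2$. Write $\rho(k)$ for the resulting dispersion function. Its zeros have the form $k=\xi(1,\beta)$ with $\xi\neq0$ and
$$\kappa\big(\xi^2(1+\beta^2)\big)=\nu(1+\beta^2)-\alpha\beta.\tag{2.1}$$
The function $\kappa$ is meromorphic on $\mathbb C$, with poles $\alpha^2-(l\pi/d)^2$, $l\ge1$. The partial fraction expansion of $\coth$ shows that $\kappa'>0$ at all other real points.

Let $\mathcal O\subset\mathbb R^5$ be the open set of $(k_1,k_2,\nu)$ such that $\nu>0$, the $k_j$ are independent, and no $|n_1k_1+n_2k_2|^2$ with $n\in\mathbb Z^2\setminus0$ is a pole of $\kappa$. This excludes a null set of lattices. Put
$$\mathcal M=\{\rho(k_1)=\rho(k_2)=0\}\subset\mathcal O,\qquad \mathcal K=\{\pm(1,0),\pm(0,1)\}.$$
Write $k_j=\xi_j(1,\beta_j)$. Since $\kappa'>0$, the set $\mathcal M$ is an analytic 3-manifold with local coordinates $(\nu,\beta_1,\beta_2)$, in which $\xi_j=\xi_j(\nu,\beta_j)$.

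**Lemma 2.** *At almost every point of $\mathcal M$:*

* **(G1)** *$\rho(n_1k_1+n_2k_2)\neq0$ for all $n\in\mathbb Z^2\setminus\mathcal K$.*
* **(G2)** *The map $(x_1,x_2)=\dfrac{(\xi_1,\xi_2)}{\nu(\beta_2-\beta_1)}$ has rank two on $\mathcal M$.*

*Proof.* By analyticity, it suffices to show that none of these countably many conditions fails on an open set. Fix $\nu$.

On no interval is $|k_j|^2$ a rational function of $\beta_j$. Otherwise (2.1) would continue to complex $\beta$. A nonconstant rational function attains some pole of $\kappa$ at a finite point, whereas the right side of (2.1) is a polynomial. A constant is impossible because that polynomial is nonconstant. In particular, $\xi_j$ is not affine in $\beta_j$, and the curve $\beta_j\mapsto k_j$ contains no straight segment.

If $n_1n_2\ne0$, the map $(\beta_1,\beta_2)\mapsto n_1k_1+n_2k_2$ is therefore a local diffeomorphism on a dense set. Since $\{\rho=0\}$ has empty interior, (G1) cannot fail identically for this $n$. If $\rho(lk_j)\equiv0$ with $|l|\ge2$, then $\kappa(l^2s)=\kappa(s)$ on an interval, hence everywhere. This contradicts $\kappa(s)\sim\sqrt s$ as $s\to+\infty$. Also $\rho(0)=\nu>0$.

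The Jacobian of $(x_1,x_2)$ in $(\beta_1,\beta_2)$ is a nonzero multiple of
$$(\beta_2-\beta_1)\xi_1'\xi_2'+\xi_1\xi_2'-\xi_1'\xi_2 .$$
Applying $\partial_{\beta_1}\partial_{\beta_2}$ gives $(\beta_2-\beta_1)\xi_1''\xi_2''\not\equiv0$. This proves (G2). ∎

Let $K$ be the matrix with rows $k_1,k_2$, and let $\Gamma=KK^T\in\mathbb R^3$ be the Gram matrix. By Lemma 2 and Sard's theorem, for almost every Gram matrix, *all* points of $\mathcal M$ above it satisfy (G1), (G2) and

* **(G3)** $\Gamma|_{\mathcal M}$ is a local diffeomorphism at the point.

Until the end of §9 we work near one point satisfying (G1)–(G3). By changing the signs and order of the $k_j$, we may assume $\xi_1,\xi_2,\det K>0$.

Introduce an auxiliary parameter $\mu>0$, and put
$$p=(k_1,k_2,\nu,\mu),\qquad w_0(p)=\Big(\frac{\mu}{\nu\det K}\Big)^{1/3}(\xi_1,\xi_2).$$
Let $p^*$ be our point, with $\mu$ chosen so that the first component of $w_0$ is $1$. On $\mathcal M$ the cubes of the components of $w_0$ are $\mu x_1^2/x_2$ and $\mu x_2^2/x_1$. By (G2), the five functions $\varrho=(\rho(k_1),\rho(k_2))$, $w_0$ and $\mu$ have independent differentials at $p^*$. Adding a sixth function $\chi$ gives an analytic chart
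$$p=\mathbf p(\varrho,w_0,\mu,\chi).$$

Our external parameter is $q=(\varpi,\mu,\chi)$. We set
$$\omega=(1,\varpi),\qquad p_0(q)=\mathbf p(0,\omega,\mu,\chi),$$
and let $q$ range over a small closed cube $\mathcal Q$ whose centre corresponds to $p^*$. On $\mathcal Q$ we have $\varpi>0$. The points $p_0(q)$ parametrise a neighbourhood in $\mathcal M$. By (G3), $\Gamma_0=\Gamma\circ p_0$ is a diffeomorphism near $\mathcal Q$.

## 3. Two tools

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, write $e_n=e^{in\cdot\theta}$ and $\|h\|_s^2=\sum(1+|n|)^{2s}|\hat h_n|^2$. The mean of $h$ is $\langle h\rangle$.

Let $\Phi(Y,p)$ be a function on $\mathbb T^2$, or a linear operator on such functions, depending on $Y:\mathbb T^2\to\mathbb C^3$ and on $p$ in a fixed complex neighbourhood of $p^*$. We call $\Phi$ **admissible** if:

* it commutes with translations of $\theta$;
* for some real $s_0,s_1,s_2$, it is holomorphic and bounded by some $C_\Phi$ on a ball $\|Y\|_{s_0}<\delta_\Phi\le1$, with values in $H^{s_2}$, respectively $\mathcal L(H^{s_1},H^{s_2})$.

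For families indexed by $n$ or $\varpi$, these numbers must be uniform. Lengths of vectors and roots are extended holomorphically from their positive values at $Y=0$.

The next lemma derives tame estimates from translation invariance, in the spirit of Ebin and Marsden [11].

**Lemma 3.** *Let $\Phi$ be admissible. Then $\Phi(0,p)$ is a constant, respectively a Fourier multiplier. There is $r$ such that the following holds for $\|Y\|_r\le\delta_\Phi/2$, real $p$ near $p^*$ and integers $s\geq0$. Let $\Psi$ be $\Phi$ or one of its derivatives in $(Y,p)$, viewed as a multilinear map of $j\ge0$ functions. Then*
$$\|\Psi[h_1,\dots,h_j]\|_s\le C\Big(\sum_i\|h_i\|_{s+r}\prod_{l\ne i}\|h_l\|_r+(1+\|Y\|_{s+r})\prod_l\|h_l\|_r\Big),\tag{3.1}$$
*where $C$ depends on $s$ and the order of the derivative, and polynomially on $C_\Phi,\delta_\Phi^{-1}$. In particular, for function-valued $\Phi$,*
$$\|\Phi(Y,p)-\Phi(0,p')\|_s\le C(\|Y\|_{s+r}+|p-p'|).\tag{3.2}$$
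*Admissibility is preserved by sums, products, application and composition of operators, means, $\partial_\theta$, $\partial_Y$, and composition with functions holomorphic near the values at $Y=0$.*

*Proof.* The first claim follows from translation invariance. Differentiate the identity $\Phi(Y(\cdot+\theta))=\Phi(Y)(\cdot+\theta)$. For $|\beta|=l\geq1$, this expresses $\partial^\beta\Phi(Y)$ as a sum of terms
$$\partial_Y^i\Phi(Y)[\partial^{\beta_1}Y,\dots,\partial^{\beta_i}Y],\qquad \beta_1+\dots+\beta_i=\beta.$$
Cauchy's estimates and interpolation bound each term in $H^{s_2}$ by
$$C_lC_\Phi\delta_\Phi^{-i}\|Y\|_{s_0}^{i-1}\|Y\|_{s_0+l}\le C_lC_\Phi\delta_\Phi^{-1}\|Y\|_{s_0+l}.$$
For multilinear maps the derivatives also fall on the $h_i$, and the same interpolation gives (3.1). Integration along a segment gives (3.2). Thus $s_2$ can be raised at will by raising $s_0$ and $s_1$. The closure properties follow, since $H^2$ is an algebra. ∎

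For a sequence of functions $A=(A_n)_{n\in\mathbb Z^2}$, put $\operatorname{Op}(A)e_n=A_ne_n$ and $|A|_s=\sup_n\|A_n\|_s$. No regularity in $n$ is required.

**Lemma 4.** *For $s\ge0$, with $C$ independent of $s$,*
$$\|\operatorname{Op}(A)h\|_s\le C|A|_3\|h\|_s+C_s|A|_{s+3}\|h\|_0 .$$
*If $|A|_3$ is below an absolute constant and $|A|_{s+3}<\infty$, then $I+\operatorname{Op}(A)$ is invertible on $H^s$, and*
$$\|(I+\operatorname{Op}(A))^{-1}h\|_s\le C_s(\|h\|_s+|A|_{s+3}\|h\|_0).$$

*Proof.* Write $\operatorname{Op}(A)h=\sum_je_j\sum_n\hat A_n(j)\hat h_ne_n$. Use
$$|\hat A_n(j)|\le|A|_l(1+|j|)^{-l},\qquad (1+|n+j|)^s\le2(1+|n|)^s+C_s(1+|j|)^s,$$
and sum over $j$. For small $|A|_3$, the operator $\operatorname{Op}(A)$ has norm at most $1/2$ with respect to $\|h\|_s+4C_s|A|_{s+3}\|h\|_0$. The Neumann series gives the second claim. ∎

## 4. The velocity field

For small $Y$ put
$$X(\theta)=(K^{-1}\theta,0)+Y(\theta),\qquad \Xi(\theta,z)=(K^{-1}\theta,z)+(1+z/d)Y(\theta).$$
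For real $Y$, the map $X$ parametrises a periodic graph $z=\eta(x)$, and $\Xi$ maps $S=\mathbb T^2\times(-d,0)$ onto $\Omega$ modulo periods. The subscript $\mathrm h$ denotes the first two components of a vector. Set
$$J=\det D\Xi,\qquad \mathsf A=J(D\Xi^TD\Xi)^{-1},\qquad Z=J\,D\Xi^{-1}(u\circ\Xi).$$
The Beltrami equations become $\operatorname{curl}(\mathsf A^{-1}Z)=\alpha Z$ and $\operatorname{div}Z=0$. On $z=0$,
$$Z_3=(u\circ X)\cdot(\partial_1X\times\partial_2X),\qquad (\mathsf A^{-1}Z)_i=(u\circ X)\cdot\partial_iX\quad(i=1,2).$$

On $\mathcal X=\{Z\in H^1(S)^3:Z_3|_{z=-d}=0\}$ define
$$\mathcal SZ=\Big(\operatorname{curl}(\mathsf A^{-1}Z)-\alpha Z,\ \operatorname{div}Z,\ Z_3|_{z=0},\ \langle(\mathsf A^{-1}Z)_{\mathrm h}|_{z=-d}\rangle\Big).$$
It takes values in the closed subspace $\mathcal Z$ of those $(G,G_0,\varphi,\mathfrak m)\in L^2(S)^3\times L^2(S)\times H^{1/2}\times\mathbb C^2$ that satisfy
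$$\operatorname{div}G=-\alpha G_0,\qquad\langle G_3\rangle(z)=-\alpha\int_{-d}^z\langle G_0\rangle,\qquad\langle\varphi\rangle=\int_{-d}^0\langle G_0\rangle .$$
This space does not depend on $(Y,p)$.

**Lemma 5.** *For small $\|Y\|_6$ and $p$ near $p^*$, the map $\mathcal S:\mathcal X\to\mathcal Z$ is an isomorphism depending holomorphically on $(Y,p)$.*

*Proof.* Holomorphy is clear, so it suffices to treat $Y=0$, $p=p^*$. We use physical coordinates. Subtracting an $H^1$ extension of $\varphi$ reduces the problem to $\varphi=0$.

For a horizontal mode $k\neq0$, any solution satisfies
$$-u_3''+(|k|^2-\alpha^2)u_3=\alpha G_3+ik^\perp\cdot G_{\mathrm h}-G_0',\qquad u_3(0)=u_3(-d)=0,$$
$$ik\cdot u_{\mathrm h}=G_0-u_3',\qquad ik^\perp\cdot u_{\mathrm h}=\alpha u_3+G_3.\tag{4.1}$$
These equations have a unique solution because $|k|^2$ is not a pole of $\kappa$. The Dirichlet problem is coercive for large $|k|$. Hence $\|u_3'\|_{L^2}+|k|\|u\|_{L^2}\le C\|(G,G_0)\|_{L^2}$ uniformly in $k$.

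The residual $E=\operatorname{curl}u-\alpha u-G$ satisfies $E_3=0$, $\operatorname{div}E=0$ and $(\operatorname{curl}E)_3=0$. Since $k\ne0$, it vanishes. This also bounds $u_{\mathrm h}'$ in $L^2$.

For $k=0$ we have $u_3=\int_{-d}^zG_0$, and $u_{\mathrm h}$ solves a linear ODE with prescribed value at $-d$. The remaining equations hold by the definition of $\mathcal Z$. ∎

For smooth $Y$ and smooth data, $Z$ is smooth up to the boundary and depends smoothly on $Y$. Indeed, tangential derivatives are controlled as in Lemma 3, and the equations can be solved for $\partial_zZ$.

The normalised flow tangent to the surface is
$$Z=\mathcal S^{-1}\big(0,0,0,K^{-T}(\cos\alpha d,\sin\alpha d)\big).$$
It satisfies $u\circ X=v\cdot\nabla X$, where $v=Z_{\mathrm h}/J|_{z=0}$. For $\langle\varphi\rangle=0$ define
$$M\varphi=\big(\mathsf A^{-1}\mathcal S^{-1}(0,0,\varphi,0)\big)_{\mathrm h}\big|_{z=0},$$
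and put $M1=0$. By Lemmas 3 and 5, $v$ and $M$ are admissible.

Write $\partial_\omega=\omega\cdot\nabla$. For $n\ne0$ set
$$\tau=\omega\cdot n,\qquad\lambda_n=|n_1\partial_2X-n_2\partial_1X|.$$

**Lemma 6.** *There are admissible families of operators $R_n,R_n'$ such that*
$$e_{-n}(\omega\cdot M)e_n=(i\tau+\partial_\omega)\big(\lambda_n^{-1}+|n|^{-2}R_n\big)-i\alpha\frac{\omega\cdot n^\perp}{|n|^2}+|n|^{-2}R_n'.\tag{4.2}$$

*Proof.* Sum over $i,j\in\{1,2\}$. At $z=0$, Lagrange's identity gives $\mathsf A_{33}\mathsf A_{ij}n_in_j-(\mathsf A_{3j}n_j)^2=\lambda_n^2$. Therefore
$$\varsigma_n(\theta)=\frac{\lambda_n-i\mathsf A_{3j}n_j}{\mathsf A_{33}}\Big|_{z=0}$$
satisfies $(in,\varsigma_n)\cdot\mathsf A(\theta,0)(in,\varsigma_n)=0$. Also $\operatorname{Re}\varsigma_n\ge2c_0|n|$ for some $c_0>0$. For a trigonometric polynomial $\varphi$ of mean zero, put
$$\Psi=\sum_{n\ne0}\hat\varphi_ne_n\,(1+z/d)^2\lambda_n^{-1}e^{z\varsigma_n}.$$

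Both $\nabla_{\theta,z}\Psi$ and $\operatorname{div}(\mathsf A\nabla_{\theta,z}\Psi)$ have the form $\sum\hat\varphi_ne_nA_n(\theta,z)$ with $\|A_n(\cdot,z)\|_3\le Ce^{c_0|n|z}$. For the divergence, the only term of order $|n|$ vanishes at $z=0$, so it carries a factor $z$. Apply Lemma 4 for each $z$ and integrate in $z$. This bounds both functions in $L^2(S)$ by $C\|\varphi\|_{-1/2}$.

At the bottom, $\nabla_{\theta,z}\Psi=0$. At the top, $(\mathsf A\nabla_{\theta,z}\Psi)_3-\varphi=\operatorname{Op}(A')\varphi$ with $\|A'_n\|_4\le C/|n|$, which is bounded in $H^{1/2}$ by $C\|\varphi\|_{-1/2}$. Lemma 5 now gives
$$\|\mathcal S^{-1}(0,0,\varphi,0)-\mathsf A\nabla_{\theta,z}\Psi\|_{H^1(S)}\le C\|\varphi\|_{-1/2}.$$
Thus $M=\nabla\operatorname{Op}(\lambda^{-1})+M'$, where $\lambda_0^{-1}:=0$ and $M':H^{-1/2}\to H^{1/2}$. The bounds hold for complex $(Y,p)$, and $M'$ is holomorphic on trigonometric polynomials. So $M'$ is holomorphic as an operator between these spaces.

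The third Beltrami equation gives $\operatorname{curl}M'\varphi=\operatorname{curl}M\varphi=\alpha\varphi$ on $\mathbb T^2$. The Hodge decomposition of $M'\varphi$ yields
$$\omega\cdot M=\partial_\omega\big(\operatorname{Op}(\lambda^{-1})+T\big)+\alpha\,\omega\cdot\nabla^\perp\Delta^{-1}+T',$$
where $T=\Delta^{-1}\operatorname{div}M'$ and $T'=\omega\cdot\langle M'\,\cdot\,\rangle$ map $H^{-1/2}$ to $H^{3/2}$.

For $s\ge0$ we have $\|e_nh\|_{-s}\le(1+|n|)^{-s}\|h\|_s$. Hence $|n|^2e_{-n}Te_n:H^{1/2}\to H^{-3/2}$ is uniformly bounded, and so is admissible. The same holds for $T'$.

Finally, $\|\lambda_{n+j}^{-1}-\lambda_n^{-1}\|_{L^\infty}\le C|j|^2/|n|^2$. This follows from homogeneity when $|j|\le|n|/2$ and is trivial otherwise. Hence $|n|^2(e_{-n}\operatorname{Op}(\lambda^{-1})e_n-\lambda_n^{-1}):H^4\to L^2$ is uniformly bounded. The symbol $-i\omega\cdot n^\perp/|n|^2$ of $\omega\cdot\nabla^\perp\Delta^{-1}$ is treated in the same way. ∎

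## 5. The equations on the torus

Define the admissible functions
$$\mathsf j=\det\nabla X_{\mathrm h},\qquad f=\Big(\frac{(\nu+(v\cdot\nabla)^2X_3)\,|v\cdot\nabla X|}{\mu\,\mathsf j}\Big)^{1/3},\qquad w=\frac vf,\qquad \ell=|\partial_\omega X|.$$
At $Y=0$ we have $w=w_0(p)$. We shall solve $F=(F_1,F_2,F_3)=0$, where
$$F_1=\tfrac12|v\cdot\nabla X|^2+\nu X_3-\tfrac12,\qquad F_2=w-\omega,$$
$$F_{3,j}=2\det K\,\langle\mathsf jX_3\cos(k_j\cdot X_{\mathrm h})\rangle-t_j\qquad(j=1,2).$$
The first equation is Bernoulli's condition. The second selects the parametrisation. The third says that $t_j$ is the coefficient of $\cos(k_j\cdot x)$ in $\eta$.

We take $Y$ real, with $Y_{\mathrm h}$ odd and $Y_3$ even. The Beltrami problem is then invariant under
$$(u_{\mathrm h},u_3)(x,z)\mapsto(u_{\mathrm h},-u_3)(-x,z).$$
By uniqueness, $F_1,F_2,f,\ell,\lambda_n$ are real and even. Also $M$ is real and anticommutes with the reflection $\theta\mapsto-\theta$.

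**Lemma 7.** *Write a variation of $Y$ as $\dot Y=\zeta\cdot\nabla X+(0,0,h/(f\mathsf j))$, with $\zeta$ odd and $h$ even. Then, with an admissible operator $\mathcal C$,*
$$
\begin{aligned}
\partial_YF_1\dot Y&=\zeta\cdot\nabla F_1+f\Big(\frac{\mu h}{|w\cdot\nabla X|}+w\cdot M\operatorname{div}(wh)\Big),\\
\partial_YF_2\dot Y&=\zeta\cdot\nabla F_2-w\cdot\nabla\zeta+\tfrac13w\operatorname{div}\zeta+\mathcal Ch,\\
\partial_YF_{3,j}\dot Y&=2\det K\,\langle f^{-1}h\cos(k_j\cdot X_{\mathrm h})\rangle .
\end{aligned}
$$

*Proof.* The variation $\zeta\cdot\nabla X$ is a reparametrisation, and changes neither $\eta$ nor $u$. Under it, $F_1$ and $f^3\mathsf j$ transform as scalars, $v$ as a vector field, and $\mathsf j$ as a density. Thus
$$\dot v=\zeta\cdot\nabla v-v\cdot\nabla\zeta,\qquad \dot f=\zeta\cdot\nabla f-\tfrac13f\operatorname{div}\zeta .$$
This gives the terms in $\zeta$.

For the vertical variation, $\dot\eta\circ X_{\mathrm h}=h/(f\mathsf j)$. The Eulerian derivative $\dot u$ is a Beltrami field, tangent to the bottom and with zero mean there. Differentiating the kinematic condition and using $\operatorname{div}u=0$ gives
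$$\dot u\cdot(-\nabla_x\eta,1)=\operatorname{div}_x\big(\dot\eta\,u_{\mathrm h}|_{z=\eta}\big).$$
In the coordinates $\theta$, this flux is $\operatorname{div}(wh)$. Hence $u\cdot\dot u=v\cdot M\operatorname{div}(wh)$ on the surface.

For a Beltrami field, $\nabla\frac12|u|^2=(u\cdot\nabla)u$. So $\partial_z(\frac12|u|^2+\nu z)=\nu+(v\cdot\nabla)^2X_3$ on the surface. By the definition of $f$, its product with $\dot\eta$ is $f\mu h/|w\cdot\nabla X|$. This proves the first formula. The second formula defines $\mathcal C$, and the third is the cosine coefficient of $\dot\eta$. ∎

Replacing $w$ by $\omega$ in Lemma 7 leads to the operators $(f/\ell)\mathcal L$ and $\mathcal D$, where
$$\mathcal L=\mu+\ell\,\omega\cdot M\partial_\omega,\qquad \mathcal D\zeta=-\partial_\omega\zeta+\tfrac13\omega\operatorname{div}\zeta .$$
The symbol of $\mathcal D$ has determinant $-\frac23\tau^2$.

Let $\rho_p(D)$ be the multiplier with symbol $\rho(n_1k_1+n_2k_2)$. At $Y=0$, the mode $\dot\eta=e^{ik\cdot x}$ gives $\dot u_3(0)=ic\cdot k$ and $\dot u_3'(0)=\kappa(|k|^2)\dot u_3(0)$. By (4.1),
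$$\partial_YF_1(0,p)\dot Y=\rho_p(D)\dot Y_3 .\tag{5.1}$$
At $(Y,p)=(0,p_0(q))$ we have $f=f_0:=(\nu\det K/\mu)^{1/3}$ and $\ell=1/f_0$. Therefore
$$\mathcal L=(\mu/\nu)\,\rho_{p_0}(D)\quad\text{at }(0,p_0(q)).\tag{5.2}$$

### Scaling and conventions

Put $\varepsilon=|t|$, $\hat t=t/\varepsilon$ and $\gamma=\varepsilon^a$, with $0<a\le1/4$ to be chosen. We assume $|\hat t_1|,|\hat t_2|\ge\gamma$. We call $q$ *Diophantine* if
$$|\omega\cdot n|\ge\gamma|n|^{-2}\quad\text{for all }n\ne0.$$
This removes a set of $\varpi$ of measure $O(\gamma)$.

We write $A\lesssim B$ if $A\le C\gamma^{-C}B$. Here $C$ may depend on the Sobolev index, but not on $a,t,q,n$ or the step of the iteration. We say *$\gamma$-admissible* when $C_\Phi,\delta_\Phi^{-1}\lesssim1$.

The integer $r$ bounds all losses of derivatives. It is increased finitely many times in §§5–7 and then fixed, as large as we wish in terms of $m$. Only finitely many Sobolev indices enter the smallness conditions. We choose $a$ last, so small that the corresponding constants $C\gamma^{-C}$ are at most $\varepsilon^{-1/100}$ for small $\varepsilon$.

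Let $y_0=y_0(q,\hat t)$ be the solution of
$$\partial_YF(0,p_0)y_0=(0,0,\hat t)$$
with modes in $\mathcal K$ and third component $\sum\hat t_j\cos\theta_j$. Its horizontal part is found by inverting $\mathcal D$ on $\mathcal K$, where $|\tau|\in\{1,\varpi\}$. So $y_0$ is smooth in $q$, with bounds independent of $\gamma$.

The unknown is $U=(y,\varrho,b)$, with $\|U\|_s=\|y\|_s+|\varrho|+|b|$. Set
$$Y=\varepsilon(y_0+y),\qquad p=\mathbf p(\varrho,\omega+\varepsilon b,\mu,\chi),$$
$$\mathcal F(U,q)=\varepsilon^{-1}F=(0,b,-\hat t)+\int_0^1\partial_YF(\vartheta Y,p)(y_0+y)\,d\vartheta.\tag{5.3}$$
By the choice of $y_0$, both $\mathcal F(0,q)$ and $\partial_q\mathcal F(0,q)$ are $O(\varepsilon)$. Denote $U$-derivatives by primes. For $\|U\|_r\le\varepsilon^{1/2}$ and all $q\in\mathcal Q$, Lemma 3 gives
$$
\begin{aligned}
\|\mathcal F\|_s+\|\partial_q\mathcal F\|_s&\lesssim\varepsilon+\|U\|_{s+r},\\
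\|\mathcal F'H\|_s&\lesssim(1+\|U\|_{s+r})\|H\|_{s+r},\\
\|\mathcal F''[H,H]\|_s&\lesssim(1+\|U\|_{s+r})\|H\|_{s+r}^2 .
\end{aligned}\tag{5.4}
$$

In §§6–7, $q$ is Diophantine and $U$ is smooth with $\|U\|_r\le\varepsilon^{1/2}$. A function is called **small** if its $H^s$ norm is $\lesssim\varepsilon+\|U\|_{s+r}$ for every $s$.

## 6. Quasimodes

Let $\mathcal L_n=e_{-n}\mathcal Le_n$ and $\Lambda_n=1+\tau^2/(1+|n|)$. By Lemma 6, the family $\Lambda_n^{-1}\mathcal L_n$ is admissible. At $Y=0$,
$$\mathcal L_n1=\mu-\ell\tau^2/\lambda_n+O\big(\tau^2/|n|^2+|\tau|/|n|\big).\tag{6.1}$$
Let $D_n^0(q)$ be this number at $p=p_0(q)$. Define the resonant zone
$$\mathcal R=\{n:\ |n|\ge n_*,\ \ C_0^{-1}|n|\le\tau^2\le C_0|n|\},$$
which depends on $q$ only through $\varpi$. Choose $C_0$ large, and then $n_*$ large. By (6.1),
$$|D_n^0|\ge c_1\Lambda_n\tag{6.2}$$
for some $c_1>0$ and all $n\notin\mathcal R$ with $|n|\ge n_*$.

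For $n\in\mathcal R$, the quantities $|n_2|$, $|n|$ and $\tau^2$ are comparable. Since $n_1=\tau-\varpi n_2$,
$$\lambda_n=|n_2|\,\big|\partial_\omega X-(\tau/n_2)\partial_2X\big|.$$
Hence $\tau(1-|n_2|\ell/\lambda_n)$ is admissible. In other words, the leading term of $\mathcal L_n$ is constant in $\theta$; this is the purpose of the factor $f$. Substituting (4.2) gives
$$\mathcal L_n=\mu-\frac{\tau^2}{|n_2|}+\frac{\tau}{|n_2|}\big(2i\partial_\omega+V_n+\tau^{-1}P_n\big),\tag{6.3}$$
where
$$V_n=\tau\Big(1-\frac{|n_2|\ell}{\lambda_n}\Big)+i|n_2|\ell\,\partial_\omega(\lambda_n^{-1})+\alpha\ell|n_2|\frac{\omega\cdot n^\perp}{|n|^2}.$$
Both $V_n$ and the operator $P_n$ are admissible, with bounds independent of $\gamma$ and of large $n_*$. Indeed, $P_n/|n_2|$ is the sum of
$$2i\tau\Big(\frac\ell{\lambda_n}-\frac1{|n_2|}\Big)\partial_\omega,\qquad \ell\,\partial_\omega\lambda_n^{-1}\partial_\omega,\qquad -i\alpha\ell\frac{\omega\cdot n^\perp}{|n|^2}\partial_\omega,$$
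and the terms containing $R_n,R_n'$. Each is $|n|^{-1}$ times an admissible operator.

By (6.3) and Cauchy's estimates, $\partial_\mu D_n^0=1+O(n_*^{-1/2})$ at fixed $\varpi,\chi$. Fix $n_*$ so large that
$$\partial_\mu D_n^0\ge\tfrac34\qquad(n\in\mathcal R).\tag{6.4}$$
Then shrink $\mathcal Q$ and decrease $c_1$. By (G1) and (5.2), the bound (6.2) now holds for all $n\notin\mathcal R\cup\mathcal K$. For $n\in\mathcal K$ we have $D_n^0=0$.

**Lemma 8.** *For each $n$ there are a real number $D_n$ and functions $B_n,E_n$ with*
$$\mathcal L_nB_n=D_nB_n+E_n$$
*and the following properties, uniformly in $n$.*

1. *If $n\notin\mathcal R$, then $B_n=1$, $D_n=D_n^0$, and $E_n/\Lambda_n$ is small.*
2. *If $n\in\mathcal R$, then $B_n-1$ and $|n|^3E_n$ are small. Moreover, $\Delta_n(U,q)=D_n-D_n^0$ satisfies*
$$|\Delta_n(U,q)-\Delta_n(U',q')|\lesssim\|U-U'\|_r+\varepsilon^{1/2}|\mu-\mu'|\tag{6.5}$$
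*whenever $q,q'$ differ only in $\mu$.*
3. *$B_n$ and $E_n$ have real Fourier coefficients, and $D_{-n}=D_n$, $B_{-n}(\theta)=B_n(-\theta)$, $E_{-n}(\theta)=E_n(-\theta)$.*

*Proof.* For $n\notin\mathcal R$, put $E_n=\mathcal L_n1-D_n^0$ and use (3.2).

For $n\in\mathcal R$ put
$$\Theta=\exp\big(\tfrac i2\partial_\omega^{-1}(V_n-\langle V_n\rangle)\big),\qquad\tilde P=\Theta^{-1}P_n\Theta .$$
The exponent vanishes at $Y=0$, so it is bounded by $1$ in $H^2$ on a ball of radius $C^{-1}\gamma^C$. Thus $\Theta^{\pm1}$ and $\tilde P$ are $\gamma$-admissible. We have
$$\Theta^{-1}(2i\partial_\omega+V_n)\Theta=2i\partial_\omega+\langle V_n\rangle .$$
Set $\psi_0=1$. For $j=1,\dots,4$, define a number $z_j$ and a function $\psi_j$ of mean zero by
$$z_j=\langle\tilde P\psi_{j-1}\rangle,\qquad 2i\partial_\omega\psi_j=\sum_{l=1}^jz_l\psi_{j-l}-\tilde P\psi_{j-1}.$$
The right side has mean zero, so this is solvable. Put
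$$B_n=\Theta\sum_{j=0}^4\tau^{-j}\psi_j,\qquad D_n=\mu-\frac{\tau^2}{|n_2|}+\frac\tau{|n_2|}\Big(\langle V_n\rangle+\sum_{j=1}^4\tau^{-j}z_j\Big).$$
By (6.3),
$$E_n=\frac{\Theta}{|n_2|\tau^4}\Big(\tilde P\psi_4-\sum_{\substack{1\le l,j\le4\\ l+j\ge5}}\tau^{5-l-j}z_l\psi_j\Big).$$
So $B_n$, $D_n$ and $|n|^3E_n$ are $\gamma$-admissible.

At $Y=0$, the operator $\tilde P$ is a Fourier multiplier, so $\psi_j=0$ for $j\geq1$. There $B_n=1$, $E_n=0$ and $D_n=\mathcal L_n1$. The smallness claims follow from (3.2).

Next, $\Delta_n=D_n(Y,p)-D_n(0,p_0)$. The pair $(Y,p-p_0)$ and its $\mu$-derivative at fixed $U$ are $O(\varepsilon^{1/2})$. The bounds on the first two derivatives of $D_n$ therefore give (6.5).

Finally, $\mathcal L$ is real and commutes with reflection. So $\mathcal L_n$ preserves the algebra of functions with real Fourier coefficients. This algebra contains $V_n$ and is preserved by $i\partial_\omega$ and $i\partial_\omega^{-1}$. Hence $B_n,E_n$ belong to it and $D_n$ is real. We carry out the construction for one member of each pair $\pm n$ and define the other by reflection. ∎

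Modify the divisors by setting
$$\tilde D_n=\begin{cases}1,&n\in\mathcal K,\\ \gamma|n|^{-3},&n\in\mathcal R\text{ and }|D_n|<\gamma|n|^{-3},\\ D_n,&\text{otherwise.}\end{cases}$$
By Lemma 8 and (6.2), $B_n-1$ and $E_n/\tilde D_n$ are small, uniformly in $n$. Let $\tilde D$ be the multiplier with symbol $\tilde D_n$, and set
$$W=\operatorname{Op}(B),\qquad\mathcal T=\operatorname{Op}(B+E/\tilde D)\,\tilde D\,W^{-1}.$$
By Lemma 4, $W$ and $\mathcal T$ are bijections of $C^\infty$, and
$$\|W^{\pm1}h\|_s+\|\mathcal T^{\pm1}h\|_s\lesssim\|h\|_{s+r}+\|U\|_{s+r}\|h\|_r .\tag{6.6}$$
By Lemma 8(3), these operators preserve real even functions.

Let $\Pi$ be the projection onto the modes in $\mathcal K$. Let $D^\flat$ be the bounded multiplier with symbol $(D_n-\tilde D_n)1_{\mathcal R}(n)$. Since $\mathcal LWe_n=(D_nB_n+E_n)e_n$ and $W\Pi=\Pi$,
$$\mathcal L=\mathcal T-\Pi W^{-1}+WD^\flat W^{-1}.\tag{6.7}$$

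We say that $(U,q)$ satisfies $(\mathrm{NR}_L)$ if $|D_n|\ge\gamma|n|^{-3}$ for all $n\in\mathcal R$ with $|n|\le L$. In that case
$$\|D^\flat h\|_s\le L^{-8}\|h\|_{s+8}.\tag{6.8}$$

## 7. The approximate inverse

**Proposition 9.** *There is a linear operator $\mathcal J=\mathcal J(U,q)$, bijective between the spaces of smooth triples with the parities above, such that*
$$\|\mathcal J^{-1}G\|_s\lesssim\|G\|_{s+r}+\|U\|_{s+r}\|G\|_r .\tag{7.1}$$
*If $\|U\|_{s+r}\le1$ and $(\mathrm{NR}_L)$ holds, with $1\le L\le\infty$, then*
$$\|(\mathcal F'-\mathcal J)H\|_s\lesssim\big(\|\mathcal F\|_{s+r}+L^{-8}\big)\|H\|_{s+r}.\tag{7.2}$$

*Proof.* Let $H=(\dot y,\dot\varrho,\dot b)$, and express $\dot y$ through $(\zeta,h)$ as in Lemma 7. This change of variables and its inverse are multiplications by admissible matrices. Define
$$
\mathcal J_0H=\begin{pmatrix}
(f/\ell)\,\mathcal T\big((I-\Pi)h+f_0^{-2}\sum_j\hat t_j\dot\varrho_j\cos\theta_j\big)\\[2pt]
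\mathcal D\zeta+\dot b+\mathcal Ch+\partial_\varrho\mathcal F_2\,\dot\varrho\\[2pt]
\big(2f_0^{-1}\det K\,\langle h\cos\theta_j\rangle\big)_{j=1,2}
\end{pmatrix}.
$$
This system is triangular. The first row determines $(I-\Pi)h$ and $\dot\varrho$, since $|\hat t_j|\ge\gamma$. The third row determines $\Pi h$. The mean of the second row determines $\dot b$. The rest of that row determines the odd field $\zeta$, because the inverse symbol of $\mathcal D$ is $O(\gamma^{-2}|n|^5)$. By (6.6) and Lemma 3, $\mathcal J_0^{-1}$ satisfies (7.1).

Write $\mathcal F'=\mathcal J_0+\mathcal J_1+\mathcal J_2$, where $\mathcal J_2$ collects

* the terms $\zeta\cdot\nabla F_1$ and $\zeta\cdot\nabla F_2$;
* the errors made in replacing $w=\omega+F_2$ by $\omega$ in Lemma 7;
* the term $(f/\ell)WD^\flat W^{-1}h$.

Since $F=\varepsilon\mathcal F$, Lemma 3 and (6.8) show that $\mathcal J_2$ satisfies the bound in (7.2).

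We claim that $\mathcal J_1H=\sum_il_i(H)G_i$, with a fixed number of terms, where $|l_i(H)|\lesssim\|H\|_r$ and each $G_i$ is small. There are three contributions.

* By (6.7), the remaining term in $h$ in the first row is
$$(f/\ell)\big((\mathcal T-I)\Pi+\Pi(I-W^{-1})\big)h.$$
For $n\in\mathcal K$, $(\mathcal T-I)e_n=E_ne_n$ is small. Also $\|I-W^{-1}\|_{L^2\to L^2}\lesssim\varepsilon+\|U\|_r$.
* By (5.1) and (5.3), $\partial_{\varrho_j}\mathcal F_1-\hat t_j\cos\theta_j$ is small. So is $f_0^{-2}(f/\ell)\mathcal T\cos\theta_j-\cos\theta_j$.
* By (5.3), $\partial_b\mathcal F-(0,I,0)$ is small. So is $\partial_\varrho\mathcal F_3$, because $\partial_YF_3(0,p)$ is independent of $p$. The remaining error in the third row pairs $h$ with the small function $f^{-1}\cos(k_j\cdot X_{\mathrm h})-f_0^{-1}\cos\theta_j$.

This proves the claim. Put $\mathcal J=\mathcal J_0+\mathcal J_1$. Solving $\mathcal JH=G$ reduces to a finite linear system for the numbers $l_i(H)$, with matrix $I+(l_i(\mathcal J_0^{-1}G_j))$. After increasing $r$, the entries of the perturbation are $\lesssim\varepsilon^{1/2}$. So $\mathcal J$ is bijective and satisfies (7.1). ∎

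## 8. The iteration

Let $\mathcal Q_t$ be the set of Diophantine $q\in\mathcal Q$ for which there is a smooth $U$ with
$$\mathcal F(U,q)=0,\qquad\|U\|_{6r}\le\varepsilon^{1/2},\qquad(\mathrm{NR}_\infty).$$
This set is the projection of a Borel subset of a Polish space, so it is Lebesgue measurable.

**Proposition 10.** *For small $\varepsilon$ we have $|\mathcal Q\setminus\mathcal Q_t|\le C\gamma$. For $q\in\mathcal Q_t$ the solution $U(q)$ above is unique, and*
$$\|U(q)-U(q')\|_r\lesssim\varepsilon^{1/2}|q-q'|.\tag{8.1}$$

*Proof.* Put
$$\delta_0=\varepsilon^{9/10},\qquad\delta_{j+1}=\delta_j^{3/2},\qquad N_j=\delta_j^{-1/(16r)},\qquad L_j=\delta_j^{-1/8},\qquad L_{-1}=0 .$$
Let $S_j$ truncate $y$ to the modes with $1+|n|\le N_j$, leaving $\varrho$ and $b$ unchanged.

Start with a Diophantine $q$ and $U_0=0$. Given $U_j$, say that $q$ *passes test $j$* if
$$|D_n(U_j,q)|\ge2\gamma|n|^{-3}\quad\text{for all }n\in\mathcal R\text{ with }L_{j-1}<|n|\le L_j .$$
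If it fails, discard $q$. If it passes, set
$$H_j=-\mathcal J(U_j,q)^{-1}\mathcal F(U_j,q),\qquad U_{j+1}=U_j+S_jH_j .$$

**Step 1: convergence.** We prove by induction that
$$\|\mathcal F(U_j)\|_r\le\delta_j,\qquad\|U_j\|_{52r}\le\delta_j^{-1},\qquad\|U_{i+1}-U_i\|_{6r}\le\delta_i^{3/5}\quad(i<j).\tag{8.2}$$
For $j=0$ this follows from (5.4). Assume (8.2) for some $j$. Then $\|U_j\|_{6r}\le2\delta_0^{3/5}\le\varepsilon^{1/2}$, so $\|\mathcal F(U_j)\|_{5r}\lesssim1$. Interpolation gives
$$\|\mathcal F(U_j)\|_{2r}\lesssim\delta_j^{3/4},\qquad\|\mathcal F(U_j)\|_{3r}\lesssim\delta_j^{1/2}.\tag{8.3}$$

For $i<j$, (6.5) gives $|D_n(U_j)-D_n(U_i)|\lesssim\delta_i^{3/5}$. This difference is therefore at most $\gamma\delta_i^{3/8}=\gamma L_i^{-3}$. Hence $U_j$ satisfies $(\mathrm{NR}_{L_{j-1}})$, and also $(\mathrm{NR}_{L_j})$ if test $j$ is passed.

Suppose it is passed. By (7.1) and (5.4), $\|H_j\|_0\lesssim\delta_j$ and $\|H_j\|_{50r}\lesssim\delta_j^{-1}$. Consequently
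$$\|S_jH_j\|_{2r}\lesssim\delta_j^{7/8},\qquad\|S_jH_j\|_{6r}\lesssim\delta_j^{5/8},$$
$$\|S_jH_j\|_{52r}\lesssim\delta_j^{-9/8},\qquad\|(I-S_j)H_j\|_{2r}\lesssim\delta_j^2 .$$
By Taylor's formula, $\mathcal F(U_{j+1})$ equals
$$(\mathcal F'-\mathcal J)S_jH_j-\mathcal J(I-S_j)H_j$$
plus a remainder quadratic in $S_jH_j$. By (5.4), (7.2) and (8.3),
$$\|\mathcal F(U_{j+1})\|_r\lesssim(\delta_j^{3/4}+\delta_j)\delta_j^{7/8}+\delta_j^2+\delta_j^{7/4}\lesssim\delta_j^{13/8}.$$
The implicit constants are at most $\varepsilon^{-1/100}\le\delta_j^{-1/90}$. This proves (8.2) for $j+1$.

Suppose $q$ passes every test. For any $s\ge2r$, the same estimates give
$$1+\|U_{j+1}\|_s\le C(s,\varepsilon)\,\delta_j^{-1/8}(1+\|U_j\|_s).$$
Since $\prod_{i\le j}\delta_i^{-1/8}\le\delta_j^{-3/8}$, we get $\|U_{j+1}\|_s\le C'(s,\varepsilon)\delta_j^{-1/2}$. Interpolating with $\|U_{j+1}-U_j\|_0\lesssim\delta_j$ shows that $U_j$ converges in $H^{s/2}$. Thus the limit is smooth and $q\in\mathcal Q_t$.

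**Step 2: dependence on $q$.** Suppose $q$ and $q'$ pass tests $0,\dots,j-1$, and put $H=U_j(q')-U_j(q)$. We claim that
$$\|H\|_r\lesssim\varepsilon^{1/2}|q-q'|+\delta_j^{1/2}.\tag{8.4}$$
For $j=0$ we have $H=0$. For $j\geq1$, expand $\mathcal F(U_j(q'),q')-\mathcal F(U_j(q),q)$, and use (5.4), (8.3) and Proposition 9 at $(U_j(q),q)$. This gives
$$\|H\|_r\lesssim\|\mathcal JH\|_{2r}\lesssim\delta_j^{3/4}+\varepsilon^{1/2}|q-q'|+\|H\|_{3r}^2+\big(\delta_j^{1/2}+L_{j-1}^{-8}\big)\|H\|_{3r}.$$
Here $L_{j-1}^{-8}=\delta_j^{2/3}$. Moreover,
$$\|H\|_{3r}^2\le\|H\|_r\|H\|_{5r}\le2\varepsilon^{1/2}\|H\|_r,$$
so the quadratic term can be absorbed. This proves (8.4).

Applied to any two exact solutions as in the definition of $\mathcal Q_t$, the same argument has no terms in $\delta_j$ or $L_{j-1}$. This gives uniqueness and (8.1).

**Step 3: measure.** Fix $\chi$ and a Diophantine $\varpi$. Each $n\in\mathcal R$ occurs in exactly one test, say test $j$. Suppose $\mu$ and $\mu'$ both reach this test and fail it at $n$. By (6.4), (6.5) and (8.4),
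$$\tfrac34|\mu-\mu'|\le4\gamma|n|^{-3}+\varepsilon^{-1/100}\big(\varepsilon^{1/2}|\mu-\mu'|+\delta_j^{1/2}\big).$$
Since $\delta_j^{3/8}=L_j^{-3}\le|n|^{-3}$, it follows that $|\mu-\mu'|\le10\gamma|n|^{-3}$.

Summing over $n\in\mathbb Z^2\setminus0$, the discarded values of $\mu$ have outer measure at most $C\gamma$. Fubini's theorem completes the proof. ∎

## 9. Proof of Theorem 1

### Fixing the lattice

For $q\in\mathcal Q_t$, let $\Gamma_t(q)$ be the Gram matrix of the parameter $p=\mathbf p(\varrho(q),\omega+\varepsilon b(q),\mu,\chi)$ of the solution. By Proposition 10, the supremum and the Lipschitz constant of $\Gamma_t-\Gamma_0$ on $\mathcal Q_t$ are at most $\varepsilon^{1/4}$.

Put $\mathcal V=\Gamma_0(\mathcal Q)$. On $\Gamma_0(\mathcal Q_t)$, the map $\Gamma_t\circ\Gamma_0^{-1}$ changes distances by a factor $1+O(\varepsilon^{1/4})$. Its image therefore has measure at least $|\mathcal V|-C\gamma-C\varepsilon^{1/4}$. The image lies in the $\varepsilon^{1/4}$-neighbourhood of $\mathcal V$, which has measure at most $|\mathcal V|+C\varepsilon^{1/4}$. Hence
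$$|\mathcal V\setminus\Gamma_t(\mathcal Q_t)|\le C|t|^a .\tag{9.1}$$

For $\mathsf G\in\mathcal V$ and a small fixed $\varepsilon_0$, define
$$\mathcal E(\mathsf G)=\{t:\ 0<|t|<\varepsilon_0,\ \ |t_1|,|t_2|\ge|t|^{1+a},\ \ \mathsf G\in\Gamma_t(\mathcal Q_t)\}.$$
The set of pairs $(\mathsf G,t)$ with $t\in\mathcal E(\mathsf G)$ is again the projection of a Borel set, so it is measurable.

Let $m_i(\mathsf G)$ be the measure of $\{2^{-i-1}\le|t|<2^{-i}\}\setminus\mathcal E(\mathsf G)$. The restrictions $|t_j|\ge|t|^{1+a}$ remove a fraction $O(2^{-ia})$ of this annulus. Together with (9.1) and Fubini's theorem, this gives
$$\int_{\mathcal V}m_i\,d\mathsf G\le C2^{-i(2+a)}.$$
Thus $\sum_i2^{i(2+a/2)}m_i(\mathsf G)<\infty$ for almost every $\mathsf G$. This gives (1.3) with $a_0=a/2$.

By (6.4), the set of $q$ for which $|D_n^0|<c_2|n|^{-3}$ for some $n\in\mathcal R$ has measure $O(c_2)$. Combining this with (6.2) and (5.2), for almost every $\mathsf G$ the point $p_0=p_0(\Gamma_0^{-1}\mathsf G)$ satisfies
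$$\|h\|_s\le C\|\rho_{p_0}(D)h\|_{s+3}\qquad\text{whenever }\Pi h=0.\tag{9.2}$$

Fix $\mathsf G$ with both properties. For each $t\in\mathcal E(\mathsf G)$ we have a smooth wave whose parameter $p$ lies near $p^*$ and has Gram matrix $\mathsf G$. The auxiliary coordinate $\mu$ plays no further role, and we drop it. By (G3), $(\Gamma,\varrho)$ are local coordinates on $\mathcal O$, so
$$|p-p_0|\le C|\varrho|.\tag{9.3}$$

### The asymptotics

Regard $\eta$ as a function of $\theta=Kx$, and write $\eta=\eta_1+\tilde\eta$ with $\eta_1=\sum t_j\cos\theta_j$. The equation $F_3=0$ gives $\Pi\tilde\eta=0$. From $\eta(KX_{\mathrm h})=X_3$ and $\|U\|_{6r}\le\varepsilon^{1/2}$ we obtain $\|\tilde\eta\|_{5r}\le C\varepsilon^{3/2}$.

Bernoulli's condition is $F_1((0,0,\eta),p)=0$. Its Taylor expansion is
$$\rho_p(D)\eta+T_2(\eta,\eta)+T_3(\eta,\eta,\eta)=O(\varepsilon^4),\tag{9.4}$$
where the multilinear maps $T_2,T_3$ depend on $p$ and commute with translations. The constants here do not involve $\gamma$. Each step below loses a number of derivatives independent of $r$. So the final estimates hold in $C^m$ if $r$ was chosen large enough.

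First, $\Pi T_2(\eta_1,\eta_1)=0$, since no sum of two elements of $\mathcal K$ lies in $\mathcal K$. Applying $\Pi$ to (9.4) gives $|\varrho_jt_j|\le C\varepsilon^{5/2}$. As $|t_j|\ge\varepsilon^{1+a}$, (9.3) yields $|p-p_0|\le C\varepsilon$.

Next, apply $I-\Pi$ to (9.4):
$$\rho_{p_0}(D)\tilde\eta=-T_2(\eta_1,\eta_1)+O(\varepsilon\|\tilde\eta\|+\varepsilon^3).$$
By (9.2), $\tilde\eta=O(\varepsilon^2)$. Using this equation again gives
$$\tilde\eta=\eta_2+O(\varepsilon^3),\qquad\eta_2=-\rho_{p_0}(D)^{-1}T_2(\eta_1,\eta_1).$$

Finally, the coefficient of $\cos\theta_j$ in (9.4) now reads
$$\varrho_jt_j+Q_j(t;p)=O(\varepsilon^4),$$
where $Q_j$ is a homogeneous cubic polynomial in $t$ with bounded coefficients. It vanishes when $t_j=0$, because $\eta_1$ and $\eta_2$ are then independent of $\theta_j$. Hence
$$|\varrho_j|\le C(\varepsilon^2+\varepsilon^{3-a})\le C\varepsilon^2 .$$
We conclude that $\|\tilde\eta\|_{C^m}+|p-p_0|\le C|t|^2$.

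### Conclusion

Suppose that the given triple $(k_1,k_2,c^*)$ normalises to $p_0$. The wave vectors in $p$ have the same Gram matrix and orientation as $k_1,k_2$, so a rotation carries them onto $k_1,k_2$. Apply this rotation to the wave and multiply its velocity by $\sqrt{g/\nu}$. The result solves (1.1) with the prescribed $\alpha,d,g,k_1,k_2$, and $|c-c^*|\le C|p-p_0|$. This proves (1.4).

Since $F_2=0$, the surface velocity in the parametrisation $X$ is $f\omega$, with $f>0$ and $\varpi$ irrational. So every surface streamline is dense modulo periods.

The points of $\mathcal M$ satisfying (G1)–(G3) are covered by the interiors of countably many cubes $\mathcal Q$. For each cube and each $m$ we removed a null set of Gram matrices. Take the union of these sets and of the null sets removed in §2. Let $\mathcal N$ consist of the linearly dependent pairs and the pairs whose Gram matrix lies in this union. The Gram map is a submersion on independent pairs, so $\mathcal N$ is null. ∎

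## References

1. E. Lokharu, D. S. Seth, E. Wahlén, *An existence theory for small-amplitude doubly periodic water waves with vorticity*, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1908.02655.
2. M. D. Groves, D. Nilsson, S. Pasquali, E. Wahlén, *Analytical study of a generalised Dirichlet–Neumann operator and application to three-dimensional water waves on Beltrami flows*, arXiv:2307.01702.
3. B. Hilder, G. To, E. Wahlén, *Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows*, arXiv:2607.03282.
4. D. S. Seth, K. Varholm, E. Wahlén, *Symmetric doubly periodic gravity-capillary waves with small vorticity*, arXiv:2204.13093.
5. T. Barbieri, M. Berti, M. Mazzucchelli, *Equivariant critical point theory and bifurcation of 3d gravity-capillary Stokes waves*, arXiv:2603.27847.
6. G. Iooss, P. I. Plotnikov, *Small divisor problem in the theory of three-dimensional water gravity waves*, Mem. Amer. Math. Soc. 200 (2009), no. 940.
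7. G. Iooss, P. I. Plotnikov, *Asymmetrical three-dimensional travelling gravity waves*, Arch. Ration. Mech. Anal. 200 (2011).
8. R. Feola, R. Montalto, S. Terracina, *Time quasi-periodic three-dimensional traveling gravity water waves*, arXiv:2509.10318.
9. E. Zehnder, *Generalized implicit function theorems with applications to some small divisor problems, I*, Comm. Pure Appl. Math. 28 (1975).
10. W. Craig, C. E. Wayne, *Newton's method and periodic solutions of nonlinear wave equations*, Comm. Pure Appl. Math. 46 (1993).
11. D. G. Ebin, J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. of Math. 92 (1970).
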